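\documentclass[12pt,a4paper]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\G}{\ensuremath{\Gamma}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{The Graph $NO^+_{2n}(2)$ is Not Geometric for Odd $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, for all $n\ge3$, whether the strongly regular graph
$NO^+_{2n}(2)$ is the point graph of a partial geometry. Such a geometry
has parameters $(s,t,\alpha)=(2^{n-1}-1,2^{n-1},2^{n-2})$. De Clerck, Dye
and Thas constructed one for each even $n$ in 1980, while for odd $n$ only
the case $n=3$ appears to have been decided. We prove that there is none
for any odd $n$. The proof compares the bundles of lines through different
points and needs no computer. We also show that, for odd $n$, a packing of
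maximum cliques falls short of a geometry by more than $2^{n-8}$ lines.
\end{abstract}

\section{Introduction}

A \emph{partial geometry} pg$(s,t,\alpha)$, in the sense of Bose \cite{B},
consists of points and lines, with $s+1$ points on a line, $t+1$ lines on
a point, and at most one line joining two points, such that a point off a
line is collinear with precisely $\alpha\ge1$ points of that line.
Collinearity defines the \emph{point graph}. Unless it is complete, this
graph is strongly regular, with valency $s(t+1)$ and further eigenvalues
$s-\alpha\ge0$ and $-t-1$. In particular it determines $s$, $t$ and
$\alpha$. A strongly regular graph whose parameters are those of such a
point graph is \emph{pseudogeometric}, and it is \emph{geometric} if a
geometry really exists on it. For background we refer to \cite{BVM,DeCM}.

Let $n\ge3$, let $V=\F_2^{2n}$, and let $Q$ be a nondegenerate hyperbolic
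quadratic form on $V$, with bilinear form $B(x,y)=Q(x+y)+Q(x)+Q(y)$. The
graph $\G=NO^+_{2n}(2)$ has as vertices the vectors $p$ with $Q(p)=1$, two
of them being adjacent when they are distinct and orthogonal. Throughout,
we put
\[
h=2^{n-1},\qquad v=h(2h-1),\qquad b=(h+1)(2h-1).
\]
By \cite[Sect.~3.1.2]{BVM}, $\G$ is strongly regular with parameters
\[
\bigl(v,\ h^2-1,\ h^2/2-2,\ h(h+1)/2\bigr),
\]
and its other eigenvalues are $h/2-1$ and $-h-1$. Thus $\G$ is
pseudogeometric, and a geometry on $\G$ is a pg$(h-1,h,h/2)$ with $v$
points and $b$ lines.

For even $n$, De Clerck, Dye and Thas \cite{DDT} obtained such a geometry
from any spread of the quadric. For odd $n$ the quadric has no spread, so
their construction is unavailable, but this does not exclude a geometry of
another kind. For $n=3$ the graph is the complement of the triangular
graph $T(8)$, and De Clerck \cite{DeC} showed that no pg$(3,4,2)$ exists.
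The complement of $\G$ is the collinearity graph of a copolar space, and
the question of which such spaces give geometric graphs was taken up by
De Clerck, Gevaert and Thas \cite{DGT}; see also \cite{DeCM}. To our
knowledge the answer for $\G$ was not known for any odd $n\ge5$. The first
of these cases asks for a pg$(15,16,8)$ on $496$ points.

We settle all of these cases: \emph{$\G$ is geometric if and only if $n$
is even.}

The method comes from the proof by \"Osterg{\aa}rd and Soicher \cite{OS}
that the McLaughlin graph is not geometric, which in turn follows a
strategy of Reichard \cite{R}. One regards a geometry as a choice of a
\emph{bundle} of cliques through each point, and shows that the choices
cannot be made compatible. In \cite{OS} the bundles are classified by
computer and compared through the traces they leave on common
neighborhoods. Our bundles are too numerous to classify, as they
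correspond to arbitrary symplectic spreads. We compare them through their
traces on a hyperplane instead. Each trace turns out to consist of two
lines and to carry a sign, and compatibility forces the signs to agree.

Two of the ingredients are classical: a spread of a parabolic quadric has
exactly two members in each hyperbolic hyperplane, and the family of a
generator is governed by a parity rule (see, for example, \cite{D,K}).
Hyperplane sections were also used recently by Xu, Feng and Yu \cite{XFY}
to exclude certain Steiner systems in polar spaces, continuing work of
Schmidt and Wei{\ss} \cite{SW}. Their results bear on collinearity graphs
of polar spaces, whose vertices are singular points, and do not cover $\G$.

\section{Candidate lines}

We use the following standard facts. The maximal totally singular
subspaces of $V$, called \emph{generators}, have dimension $n$. They form
two families, which we label $+$ and $-$, and
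\begin{equation}
\label{eq:parity}
M,M' \mbox{ are in the same family}
\iff \dim(M\cap M')\equiv n \pmod 2
\end{equation}
(see \cite[Theorem~11.61]{T}). The orthogonal complement in $V$ of a
nondegenerate hyperbolic subspace is again hyperbolic.

Let $S$ be the set of nonzero singular vectors, so that $|S|=b$. Let
$\Delta$ be the graph on $S$ in which $z$ and $z'$ are adjacent when
$B(z,z')=1$. This is the complement of the collinearity graph of the
quadric. It is strongly regular with parameters
\begin{equation}
\label{eq:delta}
\bigl(b,\ h^2,\ h(h-1)/2,\ h^2/2\bigr)
\end{equation}
and least eigenvalue $-h$ \cite[Chapter~2]{BVM}. In particular, each of
its edges lies in a triangle. The word \emph{point} will always mean a
vertex of $\G$.

Let ${\cal C}$ be the set of totally singular subspaces of dimension
$n-1$. For $W\in{\cal C}$, let $C_W$ be the set of points in $W^\perp$.

\begin{lemma}
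\label{lem:cl}
Let\/ $W\in{\cal C}$.
\begin{enumerate}
\item The space\/ $W$ lies in exactly two generators, $M^+(W)$ and\/
$M^-(W)$, one from each family. The cosets of\/ $W$ in\/ $W^\perp$, other
than\/ $W$ itself, are
\[
C_W,\qquad M^+(W)\setminus W,\qquad M^-(W)\setminus W.
\]
Two vectors of\/ $W^\perp\setminus W$ are orthogonal if and only if they
lie in the same coset.
\item The\/ $h$-cliques of\/ $\G$ are precisely the sets\/ $C_W$ with\/
$W\in{\cal C}$, and there are no larger cliques.
\item A point outside\/ $C_W$ has exactly\/ $h/2$ neighbors in\/ $C_W$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $W^\perp/W$ is nondegenerate of dimension $2$. It has a nonzero
singular vector, because $W$ lies in a generator. Hence it has two nonzero
singular vectors and one nonsingular vector, and these three are pairwise
nonorthogonal. The two generators on $W$ are in different families by
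(\ref{eq:parity}). This proves the first part, and shows that $C_W$ is an
$h$-clique.

A nonempty clique spans a subspace $L$ on which $B$ vanishes. So
$\dim L\le n$, and $Q$ is a nonzero linear form on $L$. The clique
therefore has at most $|L|/2\le h$ elements. If equality holds, then the
kernel $W$ of this linear form belongs to ${\cal C}$, and the clique is
$L\setminus W=C_W$.

Finally, a point $p\notin C_W$ is not in $W^\perp$. Thus $B(p,\cdot)$ is
nonzero on $W$, and it vanishes on exactly half of the coset $C_W$.
\end{proof}

Since the coset $C_W$ determines $W$, we identify the two and call them a
\emph{candidate line}. So $W$ passes through the point $p$ if and only if
$W\subseteq p^\perp$, and in that case $C_W=p+W$.

A \emph{packing} is a set of candidate lines, any two of which have at
most one common point. By Lemma~\ref{lem:cl}, a partial geometry with
point graph $\G$ is the same thing as a packing that covers every edge of
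$\G$. Equivalently, it is a packing with $b$ lines.

For $W\in{\cal C}$ and $z\in S$, define the \emph{sign} of $W$ at $z$ by
\[
d_W(z)=\begin{cases}
+1&\mbox{if } z\in M^+(W)\setminus W,\\
-1&\mbox{if } z\in M^-(W)\setminus W,\\
0&\mbox{otherwise.}
\end{cases}
\]
The function $d_W$ is nonzero at exactly $2h$ elements of $S$. For a point
$p$, put
\[
S(p)=\{z\in S: B(p,z)=1\}.
\]
The elements of $S$ orthogonal to $p$ are the vectors $p+p'$ with $p'$
adjacent to $p$. Hence $|S(p)|=b-(h^2-1)=h(h+1)$. Note also that $S(p)$ is
closed under $z\mapsto z+p$.

\begin{lemma}
\label{lem:sign}
Let\/ $W$ be a candidate line through\/ $p$, and let\/ $z\in S$.
\begin{enumerate}
\item We have\/ $d_W(z)\ne0$ if and only if\/ $z\in S(p)\cap W^\perp$. In
that case\/ $d_W(z)$ is the family of the generator\/ $\langle W,z\rangle$.
\item If\/ $z\in S(p)$, then\/ $d_W(z+p)=-d_W(z)$.
\end{enumerate}
\end{lemma}

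\begin{proof}
The first part follows from the first part of Lemma~\ref{lem:cl}. For the
second, addition of $p\in C_W$ preserves $W^\perp$ and interchanges the
cosets $M^+(W)\setminus W$ and $M^-(W)\setminus W$.
\end{proof}

\section{The general approach}

Following \cite{OS}, a \emph{bundle} through a point $p$ is a set of $h+1$
candidate lines through $p$, no two of which have a further common point.
In a geometry, the lines through each point form a bundle.

Two candidate lines $p+W$ and $p+W'$ meet only in $p$ if and only if
$W\cap W'=0$. A bundle is therefore a partition of the $h^2-1$ nonzero
singular vectors of $p^\perp$ by members of ${\cal C}$. Projecting to
$p^\perp/\langle p\rangle$ identifies the bundles with the spreads of a
symplectic space of dimension $2n-2$. Such spreads exist for all $n$, so a
single point yields no obstruction.

We shall fix $z\in S$ and retain from each bundle only the lines with
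nonzero sign at $z$, that is, the lines $W$ lying in the hyperplane
$z^\perp$ and not containing $z$. We first study two lines through a
point, then a whole bundle, and then all bundles at once.

\subsection{Pairs of lines}

\begin{lemma}
\label{lem:pair}
Let\/ $W$ and\/ $W'$ be candidate lines whose only common point is\/ $p$.
There are exactly two elements\/ $z\in S$ with\/ $d_W(z)d_{W'}(z)\ne0$. At
each of them,
\[
d_W(z)\,d_{W'}(z)=(-1)^{n-1}.
\]
\end{lemma}

\begin{proof}
Suppose that $w\in W$ is orthogonal to $W'$. Then $w$ is a singular vector
of $W'^\perp$ that is orthogonal to $p\in C_{W'}$. By Lemma~\ref{lem:cl}
we get $w\in W'$, and so $w=0$.

It follows that $B$ pairs $W$ with $W'$ nondegenerately, so $W\oplus W'$
is a nondegenerate hyperbolic subspace of dimension $2n-2$. Its orthogonal
complement $U$ is hyperbolic of dimension $2$ and contains $p$. The other
two nonzero vectors of $U$ are singular and not orthogonal to $p$. By
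Lemma~\ref{lem:sign}, they are precisely the elements of $S$ at which both
signs are nonzero.

Let $z$ be one of them. As $V=W\oplus W'\oplus U$, the generators
$\langle W,z\rangle$ and $\langle W',z\rangle$ meet in $\langle z\rangle$.
By (\ref{eq:parity}), they are in the same family if and only if $n$ is
odd.
\end{proof}

\subsection{The trace of a bundle}

We allow incomplete bundles here, as they will be needed for packings.

\begin{lemma}
\label{lem:trace}
Take\/ $r=h+1-e$ candidate lines through\/ $p$, no two of which have a
further common point. For\/ $z\in S(p)$, let\/ $x(z)$ be the number of
these lines with nonzero sign at\/ $z$. Then
\begin{align}
\sum_{z\in S(p)}x(z)^2&=2r(h+r-1)=4h(h+1)-(6h+2)e+2e^2,\label{eq:norm}\\
\sum_{z\in S(p)}(x(z)-2)^2&=2e(h-1+e).\label{eq:var}
\end{align}
In particular, for every\/ $z\in S(p)$, a bundle through\/ $p$ has exactly
two lines with nonzero sign at\/ $z$.
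\end{lemma}

\begin{proof}
Each of the lines has nonzero sign at $2h$ elements of $S$, all of them in
$S(p)$. So $\sum x(z)=2hr$. Lemma~\ref{lem:pair} gives
$\sum x(z)(x(z)-1)=2r(r-1)$. Adding these sums gives (\ref{eq:norm}), and
(\ref{eq:var}) follows on using $|S(p)|=h(h+1)$. For a bundle we have
$e=0$, and the right-hand side of (\ref{eq:var}) vanishes.
\end{proof}

\subsection{Comparing bundles}
\label{sect:compare}

When $n$ is odd, the two lines in the trace of a bundle have equal signs.
We now show that, within a geometry, this sign does not depend on the
bundle.

\begin{lemma}
\label{lem:colour}
Let\/ $n$ be odd, and let\/ ${\cal L}$ be the set of lines of a partial
geometry with point graph\/ $\G$. For each\/ $z\in S$ there is\/
$\varepsilon(z)\in\{+1,-1\}$ such that\/ $d_W(z)\in\{0,\varepsilon(z)\}$
for all\/ $W\in{\cal L}$.
\end{lemma}

\begin{proof}
Let ${\cal L}^{\pm}=\{W\in{\cal L}: d_W(z)=\pm1\}$, and let $P$ be the set
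of points not orthogonal to $z$. There are $2h^2$ vectors $y\in V$ with
$B(y,z)=1$, and they satisfy $Q(y+z)=Q(y)+1$. Hence $|P|=h^2$.

By Lemma~\ref{lem:sign}, all $h$ points of a line in
${\cal L}^+\cup{\cal L}^-$ belong to $P$. By Lemma~\ref{lem:trace}, each
point of $P$ is on exactly two such lines. Counting incidences gives
\begin{equation}
\label{eq:total}
|{\cal L}^+|+|{\cal L}^-|=2h.
\end{equation}

Suppose that $W\in{\cal L}^+$. Each point of $W$ is on a second line of
${\cal L}^+\cup{\cal L}^-$, and since $n$ is odd, Lemma~\ref{lem:pair}
shows that this line is in ${\cal L}^+$. Different points of $W$ give
different lines, because two lines have at most one common point. Thus
${\cal L}^+$ is empty or has at least $h+1$ members. The same holds for
${\cal L}^-$. By (\ref{eq:total}), one of the two sets is empty.
\end{proof}

\section{Results}

\begin{theorem}
\label{thm:main}
Let\/ $n\ge3$. The graph\/ $NO^+_{2n}(2)$ is the point graph of a partial
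geometry if and only if\/ $n$ is even.
\end{theorem}

\begin{proof}
For even $n$ a geometry is constructed in \cite{DDT}; we recall it in the
Appendix.

Let $n$ be odd, and suppose that a geometry exists. Let $\varepsilon$ be
as in Lemma~\ref{lem:colour}, and let $z,z'$ be adjacent in $\Delta$. Then
$p=z+z'$ is a point and $z\in S(p)$. By Lemma~\ref{lem:trace}, some line
$W$ of the geometry through $p$ has $d_W(z)\ne0$. By
Lemma~\ref{lem:sign},
\[
\varepsilon(z')=d_W(z+p)=-d_W(z)=-\varepsilon(z).
\]
So $\varepsilon$ is a proper $2$-coloring of $\Delta$. This is impossible,
since $\Delta$ contains a triangle.
\end{proof}

The count in Lemma~\ref{lem:colour} has a margin of only two lines, and
one might suspect that $\G$ misses being geometric by a bounded number of
lines. This is not so. The next proof does not use
Section~\ref{sect:compare} when $n\ge7$, so it also gives a second proof
of nonexistence for those $n$. We have not tried to optimize the constant.

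\begin{theorem}
\label{thm:pack}
For odd\/ $n\ge3$, every packing in\/ $NO^+_{2n}(2)$ has fewer than
\[
(2^{n-1}+1)(2^n-1)-2^{n-8}
\]
lines.
\end{theorem}

\begin{proof}
For $n\le5$ this follows from Theorem~\ref{thm:main}. Let $n\ge7$, so that
$h\ge64$, and suppose that ${\cal L}$ is a packing with $b-\delta$ lines,
where $0\le\delta\le h/128$. Let the point $p$ be on $h+1-e_p$ lines of
${\cal L}$. Since $v(h+1)=hb$, we have
\[
0\le e_p\le h+1,\qquad \sum_p e_p=h\delta.
\]

Regard each $d_W$ as a vector in the Euclidean space $\mathbb{R}^S$, so
that $\|d_W\|^2=2h$. Let $D_p$ be the sum of the $d_W$ over the lines
$W\in{\cal L}$ through $p$, and put
\[
m=\frac1v\sum_pD_p.
\]
The vector $D_p$ vanishes outside $S(p)$. By Lemma~\ref{lem:pair}, all
nonzero summands of $D_p(z)$ have the same sign, so $|D_p(z)|$ is the
number $x(z)$ of Lemma~\ref{lem:trace}. In particular, (\ref{eq:norm})
gives
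\begin{equation}
\label{eq:Dp}
4h(h+1)-(6h+2)e_p\le\|D_p\|^2\le4h(h+1).
\end{equation}
We shall obtain contradictory bounds on $v\|m\|^2$.

\medskip\noindent\emph{The lower bound.}
Put $X_p=D_p-m$, so that $\sum_pX_p=0$, and let
\[
T=\sum_p\|X_p\|^2=\sum_p\|D_p\|^2-v\|m\|^2.
\]
By (\ref{eq:Dp}) and the triangle inequality, $\|X_p\|^2\le16h(h+1)$. For
$W\in{\cal L}$ put $Y_W=\sum_{p\in C_W}X_p$. Then
\begin{equation}
\label{eq:YT}
\sum_{W\in{\cal L}}\langle Y_W,d_W\rangle=\sum_p\langle X_p,D_p\rangle=T.
\end{equation}

The second largest eigenvalue of $\G$ is $h/2-1$, and $\sum_pX_p=0$. Hence
the sum of $\langle X_p,X_{p'}\rangle$ over all ordered pairs of adjacent
points is at most $(h/2-1)T$. The point $p$ is on $(h-1)e_p$ edges not
covered by ${\cal L}$. So the ordered pairs on uncovered edges contribute
at least $-\sum_p(h-1)e_p\|X_p\|^2$ to that sum. Therefore
\begin{align*}
\sum_{W\in{\cal L}}\|Y_W\|^2
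&\le\sum_p\bigl((h+1-e_p)+(h/2-1)+(h-1)e_p\bigr)\|X_p\|^2\\
&=\tfrac32hT+(h-2)\sum_pe_p\|X_p\|^2
\ \le\ \tfrac32hT+16h^4\delta.
\end{align*}
Applying the Cauchy--Schwarz inequality to (\ref{eq:YT}), we find that
\[
T^2\le2hb\bigl(\tfrac32hT+16h^4\delta\bigr)=3h^2bT+32h^5b\delta.
\]
If $T>3h^2b$, then division by $T$ gives
$T\le3h^2b+\frac{32}{3}h^3\delta$, and otherwise this bound is trivial. On
the other hand, (\ref{eq:Dp}) gives
$\sum_p\|D_p\|^2\ge4h^2b-(6h+2)h\delta$. Using $b\ge2h^2$ and
$\delta\le h/128$, we conclude that
\begin{equation}
\label{eq:lower}
v\|m\|^2\ge h^2b-12h^3\delta\ge\tfrac{61}{64}h^2b>0.95\,h^2b.
\end{equation}

\medskip\noindent\emph{The upper bound.}
The pairs $(p,z)$ with $z\in S(p)$ correspond bijectively to the ordered
edges $(z,z+p)$ of $\Delta$. By Lemma~\ref{lem:sign} we have
$D_p(z+p)=-D_p(z)$. For an edge $f=\{z,z'\}$ of $\Delta$, put
\[
x_f=|D_{z+z'}(z)|,\qquad g_f=|m(z)-m(z')|,
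\]
and let $G^2=\sum_fg_f^2$ with $G\ge0$. Then
\begin{equation}
\label{eq:edges}
v\|m\|^2=\sum_p\langle D_p,m\rangle\le\sum_fx_fg_f
=2\sum_fg_f+\sum_f(x_f-2)g_f.
\end{equation}
Since $\Delta$ has valency $h^2$ and least eigenvalue $-h$, we have
\[
G^2\le h(h+1)\|m\|^2.
\]
Also, by (\ref{eq:var}),
\[
\sum_f(x_f-2)^2=\sum_pe_p(h-1+e_p)\le2h^2\delta,
\]
so the last sum in (\ref{eq:edges}) is at most $h\sqrt{2\delta}\,G$.

On the three edges of a triangle of $\Delta$, the numbers $g_f$ are of the
form $a$, $c$ and $a+c$. The square of their sum is thus at most $8/3$
times the sum of their squares. By (\ref{eq:delta}), $\Delta$ has
$E=h^2b/2$ edges, and each lies in the same number $\lambda>0$ of
triangles. Summing over the $\lambda E/3$ triangles and using the
Cauchy--Schwarz inequality, we get
\[
\lambda\sum_fg_f\le\Bigl(\frac{\lambda E}{3}\cdot\frac83\lambda G^2\Bigr)^{1/2},
\qquad\mbox{that is,}\qquad
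\sum_fg_f\le\tfrac23h\sqrt b\,G.
\]
Substituting in (\ref{eq:edges}) gives
\[
v\|m\|^2\le h\bigl(\tfrac43\sqrt b+\sqrt{2\delta}\bigr)\sqrt{h(h+1)}\,\|m\|.
\]
By (\ref{eq:lower}) we may divide by $\|m\|$. We then square and divide by
$v=h(2h-1)$. As $2\delta/b\le1/(128h)<90^{-2}$, the outcome is
\[
v\|m\|^2\le\frac{h+1}{2h-1}\Bigl(\frac43+\sqrt{2\delta/b}\Bigr)^2h^2b
\le\frac{65}{127}\Bigl(\frac{121}{90}\Bigr)^2h^2b<0.93\,h^2b.
\]
This contradicts (\ref{eq:lower}).
\end{proof}

It is instructive to see where the proof of Theorem~\ref{thm:main} stops
when $n$ is even. Equation (\ref{eq:total}) still holds, but now
Lemma~\ref{lem:pair} says that the two lines through a point of $P$ have
opposite signs. Each of ${\cal L}^+$ and ${\cal L}^-$ then partitions $P$,
and together they form an $h\times h$ grid. These grids are exhibited for
the known geometries in the Appendix.

Several questions remain. We do not know whether, for every even $n$, all
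geometries on $\G$ arise from spreads as in \cite{DDT}, nor how large a
packing can be for odd $n$. Moreover, unlike the McLaughlin graph, $\G$ is
not determined by its parameters. Theorem~\ref{thm:main} therefore does
not exclude a pg$(2^{n-1}-1,2^{n-1},2^{n-2})$ with odd $n\ge5$ on some
other point graph.

\section*{Appendix}

For completeness we give the geometry of De Clerck, Dye and Thas
\cite{DDT}, using a standard spread (see \cite{D,K}). Let $n$ be even, let
$F$ be the field of order $h=2^{n-1}$, and let $\Tr\colon F\to\F_2$ be the
trace. Then $\Tr(1)=1$. Take
\[
V=F\times\F_2\times F\times\F_2,\qquad Q(x,a,y,c)=\Tr(xy)+ac,
\]
and define $M_\infty=0\times0\times F\times\F_2$ and, for $u\in F$,
\[
M_u=\{(x,\ a,\ u^2x+u\Tr(ux)+ua,\ \Tr(ux)) : x\in F,\ a\in\F_2\}.
\]
These are generators, since $\Tr(u^2x^2)=\Tr(ux)=\Tr(ux)^2$. Clearly
$M_\infty\cap M_u=0$.

Suppose that a vector with first coordinates $x,a$ lies in
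$M_u\cap M_{u'}$, where $u\ne u'$. Then $\Tr(ux)=\Tr(u'x)=c$, say, and
$(u+u')x=c+a$. Taking traces gives $c+a=0$. Hence $x=0$, and so $c=a=0$.
The $h+1$ generators therefore partition the $(h+1)(2h-1)$ elements of $S$.

Let ${\cal L}$ consist of all hyperplanes of these generators. For a point
$p$, none of the generators lies in $p^\perp$. So the members of
${\cal L}$ through $p$ are the $h+1$ spaces $M_u\cap p^\perp$ with
$u\in F\cup\{\infty\}$, and they form a bundle. Thus ${\cal L}$ covers
each edge of $\G$ exactly once. By Lemma~\ref{lem:cl}, it is the set of
lines of a pg$(h-1,h,h/2)$ with point graph $\G$.

For nonzero $z\in M_u$, one class of the grid at $z$ consists of the $h$
hyperplanes of $M_u$ that avoid $z$. The other consists of the $h$ spaces
$M_{u'}\cap z^\perp$ with $u'\ne u$.

\begin{thebibliography}{99}

\bibitem{B}
R. C. Bose, Strongly regular graphs, partial geometries and partially
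balanced designs, \emph{Pacific J. Math.} 13 (1963), 389--419.

\bibitem{BVM}
A. E. Brouwer and H. Van Maldeghem, \emph{Strongly Regular Graphs},
Cambridge University Press, Cambridge, 2022.

\bibitem{DeC}
F. De Clerck, The pseudo-geometric and geometric $(t,s,s-1)$-graphs,
\emph{Simon Stevin} 53 (1979), 301--317.

\bibitem{DDT}
F. De Clerck, R. H. Dye and J. A. Thas, An infinite class of partial
geometries associated with the hyperbolic quadric in PG$(4n-1,2)$,
\emph{European J. Combin.} 1 (1980), 323--326.

\bibitem{DGT}
F. De Clerck, H. Gevaert and J. A. Thas, Partial geometries and copolar
spaces, in: \emph{Combinatorics '88}, Vol.~1, Mediterranean Press, Rende,
1991, pp.~267--280.

\bibitem{DeCM}
F. De Clerck and H. Van Maldeghem, Some classes of rank 2 geometries, in:
\emph{Handbook of Incidence Geometry}, North-Holland, Amsterdam, 1995,
pp.~433--475.

\bibitem{D}
R. H. Dye, Partitions and their stabilizers for line complexes and
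quadrics, \emph{Ann. Mat. Pura Appl.} 114 (1977), 173--194.

\bibitem{K}
W. M. Kantor, Spreads, translation planes and Kerdock sets. I,
\emph{SIAM J. Algebraic Discrete Methods} 3 (1982), 151--165.

\bibitem{OS}
P. R. J. \"Osterg{\aa}rd and L. H. Soicher, There is no McLaughlin
geometry, \emph{J. Combin. Theory Ser. A} 155 (2018), 27--41.

\bibitem{R}
S. Reichard, An algorithm for the construction of partial geometries with
given point graphs, technical report, Technische Universit\"at Dresden,
1997.

\bibitem{SW}
K.-U. Schmidt and C. Wei{\ss}, Packings and Steiner systems in polar
spaces, arXiv:2203.06709.

\bibitem{T}
D. E. Taylor, \emph{The Geometry of the Classical Groups}, Heldermann,
Berlin, 1992.

\bibitem{XFY}
L. Xu, T. Feng and S. Yu, On the nonexistence of Steiner systems in finite
classical polar spaces, arXiv:2612.10412.

\end{thebibliography}

\end{document}
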